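\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\sA}{\mathscr A}\newcommand{\sB}{\mathscr B}\newcommand{\sD}{\mathscr D}
\newcommand{\sE}{\mathscr E}\newcommand{\sN}{\mathscr N}\newcommand{\sX}{\mathscr X}
\newcommand{\sY}{\mathscr Y}\newcommand{\sZ}{\mathscr Z}
\newcommand{\vA}{\vec{\mathscr A}}\newcommand{\vB}{\vec{\mathscr B}}
\newcommand{\bA}{\mathbf A}\newcommand{\DG}{\mathbf{DG}}
\newcommand{\tw}{\mathrm{tw}}\newcommand{\rfi}{\mathrm{fi}}\newcommand{\wf}{\mathrm{wf}}
\newcommand{\id}{\mathrm{id}}\newcommand{\m}{\mathfrak m}\newcommand{\n}{\mathfrak n}
\newcommand{\dd}{\mathrm d}\newcommand{\es}{\varnothing}\newcommand{\ep}{\epsilon}
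\newcommand{\ot}{\otimes}\newcommand{\hot}{\mathbin{\hat\otimes}}\newcommand{\Z}{\mathbb Z}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Fun}{Fun}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\colim}{colim}

\title{Filtered $A_\infty$-categories up to homotopy equivalence:\\ localization, rectification and tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Joyce has constructed explicit $\infty$-categories of strictly unital $A_\infty$-categories, including `filtered' and `weakly filtered' versions for the curved $A_\infty$-categories of Floer theory. In the unfiltered case he proved that his $\infty$-category is a localization. For h-projective objects with split units he showed that it is modelled by dg-categories, and is presentable and closed symmetric monoidal.

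We extend these results to curved $A_\infty$-categories over a complete filtered ring, with no projectivity or splitting hypotheses. The filtered and weakly filtered $\infty$-categories are localizations of the ordinary category of filtered $A_\infty$-categories, and also of that of curved dg-categories. Both are closed symmetric monoidal under the underived completed tensor product. The filtered one has all limits and colimits. Presentability does not extend: it fails over $\Z$.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

$A_\infty$-algebras go back to Stasheff \cite{St}, and $A_\infty$-categories to Fukaya \cite{Fu}. Those produced by Lagrangian Floer theory on a general symplectic manifold are \emph{curved}, and carry a complete \emph{filtration} \cite{FOOO}. They are well defined only up to homotopy equivalence, so they should be objects of an $\infty$-category. Curvature rules out cohomology and quasi-equivalences, so the usual homotopy theory of dg-categories does not apply to them.

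Joyce \cite{J} writes down such $\infty$-categories simplex by simplex. When there is no filtration he identifies the result with a localization, and obtains a tensor product on the h-projective objects with split units. He leaves open whether the filtered $\infty$-category is a localization \cite[Rem.~9.10]{J}, and whether the tensor product extends to all objects \cite[Rem.~9.16(b)]{J}. We show that the answer to both questions is yes, and that the same holds in the weakly filtered case.

\subsection{Background on filtered $A_\infty$-categories}

The definitions here are those of \cite[Ch.~5]{J}.

\begin{dfn}
Fix a po-monoid $(\Gamma,\preceq)$, that is, a commutative monoid with a compatible lattice order as in \cite[Def.~5.4]{J}, and a complete $\Gamma$-filtered commutative ring $R$. We write $\ep\gg0$ if $\ep\succ0$ and $n\ep\to\infty$. Such $\ep$ exist, and are closed under finite greatest lower bounds. Graded $R$-modules carry decreasing, exhaustive, separated filtrations $F^\gamma$, complete in each degree. Put $F^{\gg0}=\bigcup_{\ep\gg0}F^\ep$.

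A linear map \emph{raises filtrations by} $\delta$ if it takes $F^\gamma$ into $F^{\gamma+\delta}$ for all $\gamma$. It is \emph{filtered}, \emph{bounded} or \emph{small} if this holds for $\delta=0$, for some $\delta$, or for some $\delta\gg0$, respectively. We write $f\equiv g$ if $f-g$ is small.

The main example is a Novikov ring, with $\Gamma=\mathbb R$. Any ring has the \emph{trivial filtration}, with $\Gamma=\{0,\infty\}$ and $F^\infty=0$, which gives back the uncurved, unfiltered theory.
\end{dfn}

\begin{dfn}
All $A_\infty$-categories and functors are strictly unital. A \emph{filtered $A_\infty$-category} $\sA$ has filtered operations $\m_k$ for $k\ge0$, with units in $F^0$ and curvatures $\m_0^x\in F^{\gg0}$. A \emph{functor} $\phi$ has filtered components $\phi_k$ for $k\ge0$, with constant terms $\phi_0^x\in F^{\gg0}$. These bounds need not be uniform in the object $x$. We call $\phi$ \emph{linear} if $\phi_k=0$ for $k\ne1$, and $\sA$ a \emph{curved dg-category} if $\m_k=0$ for $k\ge3$. We use four ordinary categories:
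\begin{itemize}
\item $\bA$, of all filtered $A_\infty$-categories and functors;
\item $\bA_0\subset\bA$, with the same objects, and the functors with $\phi_0=0$;
\item $\DG\subset\bA$, of curved dg-categories, and functors with $\phi_k=0$ for $k\ge2$;
\item $\DG_0=\DG\cap\bA_0$, of curved dg-categories and linear functors.
\end{itemize}
\end{dfn}

\begin{dfn}
The functors $\sA\to\sB$ are the objects of an uncurved $A_\infty$-category $\Fun^\wf(\sA,\sB)$, whose morphisms are the bounded unital prenatural transformations \cite[Def.~5.19]{J}. The filtered ones form $\Fun^\rfi(\sA,\sB)=F^0\Fun^\wf(\sA,\sB)$.

Throughout, $\star$ stands for $\rfi$ or $\wf$. Two functors are \emph{$\star$-homotopic} if they are isomorphic in $H^0\Fun^\star(\sA,\sB)$. Let $W^\star$ be the class of functors invertible up to $\star$-homotopy. In \cite{J}, elements of $W^\rfi$ are called \emph{homotopy equivalences}, and elements of $W^\wf\supseteq W^\rfi$ \emph{weak homotopy equivalences}.

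For an uncurved $A_\infty$-category $\sE$, write $\sN\sE$ for its simplicial nerve, and $|\sE|$ for the maximal Kan complex in $\sN\sE$. Quasi-equivalences induce homotopy equivalences on $|\cdot|$, by \cite[Cor.~4.59]{J}.
\end{dfn}

\begin{thm}[Joyce {\cite[Th.~8.9, Def.~8.21, Th.~9.1 and Th.~1.18]{J}}]\label{joyce}
{\bf(a)} There are explicit $\infty$-categories
\[
\sD^\rfi=\mathbf{A^{fi}_\infty Cat}^{\rm un,\infty}_R\;\subseteq\;\sD^\wf=\mathbf{A^{wf}_\infty Cat}^{\rm un,\infty}_R,
\]
and an inclusion $\iota:\sN(\bA)\to\sD^\star$ which is bijective on $0$- and $1$-simplices.

\noindent{\bf(b)} The left mapping spaces are $\Hom^L_{\sD^\star}(\sA,\sB)\cong|\Fun^\star(\sA,\sB)|$.

\noindent{\bf(c)} Suppose the filtration is trivial. Then $\iota$ is the localization at $W^\rfi$. The full $\infty$-subcategory of h-projective objects with split units is equivalent to the localization of the category of such dg-categories, and is presentable and closed symmetric monoidal.
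\end{thm}

By (b), $\iota$ inverts exactly $W^\star$. Our aim is to remove all the hypotheses in (c), which we do not use in the proofs.

\subsection{Theorems about the $\infty$-categories $\sD^\rfi$ and $\sD^\wf$}

The next three theorems are proved in \S\ref{s4}.

\begin{thm}\label{main1}
Let $\mathcal C$ be any of $\bA,\bA_0,\DG,\DG_0$, and let $\star$ be $\rfi$ or $\wf$. Then $\iota$ induces a Joyal equivalence
\[
\mathcal C[(W^\star)^{-1}]^\infty\longrightarrow\sD^\star .
\]
In particular, $\sD^\wf$ is the localization of $\sD^\rfi$ at $W^\wf$, and every filtered $A_\infty$-category is homotopy equivalent to a curved dg-category.
\end{thm}

\begin{thm}\label{main2}
The completed tensor product $\hot$ on $\DG_0$ preserves $W^\star$ in each variable, and induces a closed symmetric monoidal structure on $\sD^\star$. The inner Hom from $\sB$ to $\sX$ is the filtered $A_\infty$-category $\uHom(\sB,\sX)$ of Definition \ref{dhom}, whose uncurved objects form $\Fun^\wf(\sB,\sX)$.
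\end{thm}

\begin{thm}\label{main3}
{\bf(a)} $\sD^\rfi$ has all small limits and colimits.

\noindent{\bf(b)} If $R=\Z$ with the trivial filtration, then $\sD^\rfi$ is not presentable.
\end{thm}

\begin{rem}
{\bf(a)} The trivially filtered case is already new. It says that all of Joyce's $\mathbf{A_\infty Cat}^{\rm un,\infty}_R$ is the localization of dg-categories and dg-functors at homotopy equivalences. It also says that the ordinary tensor product of dg-categories, with no flat replacement, is left adjoint there to $\Fun^{\rm un}_{A_\infty}(\sB,-)$.

\noindent{\bf(b)} Thus every conclusion of Theorem \ref{joyce}(c) survives except presentability, which is false in general. We make no claim about limits or colimits in $\sD^\wf$.
\end{rem}

\subsection{Relation to other work in the literature}

Joyce proves Theorem \ref{joyce}(c) using simplicial resolutions, following Holstein \cite{Ho}, and the mapping space lemma of Arakawa--Carranza--Kapulkin \cite{ACK}. We keep this strategy. His resolution fails in the filtered case, since functors out of a point only see objects with a bounding cochain. We allow diagrams which are themselves curved, record inverses as part of the data, and in the weakly filtered case let the filtration shift with the dimension of a simplex.

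The categories $[\vA,\sY]$ of \S\ref{s21} adapt the functor and multifunctor categories of \cite{BLM,LH,Ly1}. Curved functor categories are due to De Deken--Lowen \cite{DL}; see also Lyubashenko \cite{Ly2}.

Canonaco--Ornaghi--Stellari \cite[Prop.~3.5]{COS} compare an uncurved $A_\infty$-category with its enveloping dg-category. A strictly unital homotopy inverse was available when the units split \cite[Th.~4.46]{J}. Curved enveloping categories appear in \cite{AC,DL}, and \cite{DL} also rectifies curved $A_\infty$-categories by a Yoneda embedding. Our Theorem \ref{white} is of the same type as \cite[Th.~8.8]{Ly1} and \cite[Th.~4.2.45]{FOOO}, but gives a strictly unital inverse without assuming free modules, split units or a uniform gap.

Up to quasi-equivalence, inner Homs were constructed by To\"en \cite{To}, and described by $A_\infty$-functors or convolution in \cite{COS,HL,Ta}. Ornaghi \cite{Or} gives a closed monoidal structure on the homotopy $1$-category of uncurved, non-strictly unital $A_\infty$-categories. The idea behind Theorem \ref{main3}(b) is that the homotopy category of complexes of abelian groups has no generating set \cite[App.~E.3]{Ne}.

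\subsection{Remarks on Set Theory issues, and conventions}

`Small limits' and `presentable' refer to a fixed universe containing our $A_\infty$-categories. Presheaves are taken in a larger one. As in the convergence arguments of \cite[\S5.3]{J}, we take it that $\gamma+n\ep\to\infty$ for all $\gamma\in\Gamma$ and $\ep\gg0$. This is automatic if $\Gamma$ is a group or has least element $0$.

Morphisms are composed from left to right, and the Koszul sign rule is in force. We mostly use the shift $s\sA$, with $|sa|=|a|-1$, and the degree $1$ operations $b_k=s\,\m_k\,(s^{\ot k})^{-1}$. The shifted units $e=s1$ satisfy $b_2(e,v)=v$ and $b_2(v,e)=(-1)^{|v|+1}v$. In a curved dg-category we write $d=\m_1$ and $c_x=\m_0^x$, so that $b_1(su)=s\,du$, $b_2(su,su')=(-1)^{|u|}s(uu')$ and $d^2u=uc_y-c_xu$ for $u:x\to y$.

\section{Constructions for filtered $A_\infty$-categories}\label{s2}

\subsection{Twisting, and inner Hom categories}\label{s21}

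For a list $\vA=(\sA_1,\ldots,\sA_n)$ put $B\vA=B\sA_1\ot\cdots\ot B\sA_n$, where $B\sA=\bigoplus_{k\ge0}(s\sA)^{\ot k}$ is the uncompleted bar construction. It is spanned by \emph{words} with $n$ \emph{slots}, including an empty word $\es_x$ at each object $x=(x_1,\ldots,x_n)$. It has a coproduct $\Delta$, a counit $\nu$, and a differential $\hat b$, which inserts curvatures. A word is \emph{degenerate} if one of its letters is a unit.

\begin{dfn}
The filtered $A_\infty$-category $\sX^\tw$ has as objects all pairs $(x,\beta)$ with $\beta\in F^{\gg0}s\sX(x,x)$ of degree $0$. No Maurer--Cartan equation is imposed. Its Hom spaces are those of $\sX$, and its operations are twisted as in \cite{FOOO}, by inserting the $\beta$'s in all possible ways. We regard $\sX$ as the full subcategory where $\beta=0$.
\end{dfn}

\begin{dfn}\label{dhom}
A \emph{prefunctor} $\phi:\vA\to\sY$ is a map on objects together with filtered degree $0$ maps $B\vA(x,y)\to s\sY(\phi x,\phi y)$. These must kill empty words, send a word consisting of one unit to the unit, and kill all other degenerate words. A \emph{cochain} $T:\phi\to\psi$ is a family of graded maps $B\vA(x,y)\to s\sY(\phi x,\psi y)$ which kill degenerate words and raise filtrations by a common $\delta$. We then write $T\in F^\delta$. For cochains $T_i:\phi^{i-1}\to\phi^i$ put
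\begin{align*}
\n_k(T_1,\ldots,T_k)={}&\sum_{j_0,\ldots,j_k\ge0}b\circ\bigl((\phi^0)^{\ot j_0}\ot T_1\ot\cdots\ot T_k\ot(\phi^k)^{\ot j_k}\bigr)\circ\Delta^{(k+\sum j_i)}\\
&-\begin{cases}\phi^0\circ\hat b,&k=0,\\(-1)^{|T_1|}T_1\circ\hat b,&k=1,\\0,&k\ge2.\end{cases}
\end{align*}
This is the convolution $A_\infty$-structure twisted by the prefunctors, so it satisfies the curved $A_\infty$-relations. The $\n_k$ preserve vanishing on degenerate words, because the terms in which $b_2$ absorbs a unit cancel in pairs. The units are $e\nu$. Write $\n_0(\phi)$ for the curvature of $\phi$.

Let $[\vA,\sY]$ be the filtered $A_\infty$-category of prefunctors with $\n_0(\phi)\in F^{\gg0}$. It is a curved dg-category if $\sY$ is. Define $\uHom(\sB,\sX)=[\sB,\sX^\tw]$.

Let $Z^\wf\sY$ be the full subcategory of uncurved objects of $\sY$, and $Z^\rfi\sY=F^0Z^\wf\sY$. The objects of $Z^\star[\sA,\sY]$ are the morphisms $\sA\to\sY$ of $\bA_0$. A prefunctor to $\sX^\tw$ is the same as a prefunctor to $\sX$ which is allowed constant terms in $F^{\gg0}$. Hence
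\begin{equation}\label{fun}
\Fun^\star(\sA,\sX)=Z^\star[\sA,\sX^\tw],
\end{equation}
and this contains $Z^\star[\sA,\sX]$ as a full subcategory.
\end{dfn}

As in \cite[Def.~5.19]{J}, postcomposition makes $[\vA,-]$ a functor $\bA_0\to\bA_0$. An uncurved prefunctor $\phi:\vA\to\sB$ gives a map of dg-cocategories $\hat\phi=\sum_k\phi^{\ot k}\Delta^{(k)}:B\vA\to B\sB$. It sends a single unit to a unit, and other degenerate words to sums of degenerate words with at least two letters. So precomposition with $\hat\phi$ is a linear functor $[\sB,\sY]\to[\vA,\sY]$.

Call $\sY$ \emph{saturated} if $\sY\subseteq\sY^\tw$ has a linear retraction which is an isomorphism of filtered modules on each Hom space.

\begin{lem}\label{basic}
{\bf(a)} There are natural linear isomorphisms $[\vA,[\vB,\sY]]\cong[(\vA,\vB),\sY]\cong[\vB,[\vA,\sY]]$.

\noindent{\bf(b)} $\sX^\tw$ and $[\vB,\sX^\tw]$ are saturated. If $\sY$ is saturated, then $Z^\star[\vA,\sY]\to Z^\star[\vA,\sY^\tw]$ is a quasi-equivalence.

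\noindent{\bf(c)} The inclusions $\bA_0\to\bA$ and $\DG_0\to\DG$ have right adjoint $\sX\mapsto\sX^\tw$, with unit and counit in $W^\rfi$.
\end{lem}

\begin{proof}
For (a), a prefunctor $\phi$ on $(\vA,\vB)$ gives prefunctors $\phi_x=\phi(\es_x\ot-)$ on $\vB$, and cochains $\phi(w\ot-)$ for nonempty $w$. This matches the unit conditions, filtrations and operations on the two sides. If $\n_0(\phi)$ is small then so is $\n_0(\phi_x)=\n_0(\phi)(\es_x\ot-)+\phi(\hat b\es_x\ot-)$, so the objects match too.

For (b), the retractions are $((x,\beta),\beta')\mapsto(x,\beta+\beta')$ and $(\phi,\beta)\mapsto\phi+\beta$. A retraction as in the definition induces a left inverse of the given functor, which is surjective on objects and bijective on Hom spaces.

For (c), the adjunction moves the constant terms of a functor into the objects. By \eqref{fun} and the proof of (b), the unit $\sX\to\sX^\tw$ induces a quasi-equivalence on each $\Fun^\star(\sZ,-)$. By the Yoneda lemma for functors up to homotopy, it lies in $W^\rfi$. The counit is a retraction of it.
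\end{proof}

\subsection{Diagram categories}\label{s22}

Call $\delta\in\Gamma$ \emph{admissible} if $\delta=0$ when $\star=\rfi$, and if $\delta\preceq0$ when $\star=\wf$.

\begin{dfn}
Let $R_\delta[n]$ be the $R$-linearization of the poset $\{0<\cdots<n\}$, with generators $\omega_{ij}$ for $i\le j$. For $i<j$ put $\omega_{ij}$ in filtration $\delta$, that is, $F^\gamma(R\omega_{ij})=\sum_{\alpha+\delta\succeq\gamma}F^\alpha R\,\omega_{ij}$. Since $\delta\preceq0$, this is a cosimplicial object of $\DG_0$. For a finite simplicial set $K$ put
\[
\sY^K_\delta=\lim_{\Delta^n\to K}\,[R_\delta[n],\sY].
\]
The functors in this diagram are linear, and the limit is formed on objects and Hom spaces. An object $u$ consists of an object of $\sY$ for each vertex, and an element $u(\sigma)\in F^{n\delta}$ of degree $1-n$ for each nondegenerate $n$-simplex $\sigma$ with $n\ge1$. These satisfy the equations of the simplicial nerve up to small errors. The Hom spaces are
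\[
\sY^K_\delta(u,u')=\textstyle\prod_{\sigma\text{ nondegenerate}}\sY\bigl(u(\sigma_0),u'(\sigma_{\dim\sigma})\bigr)[-\dim\sigma].
\]
So the limit is in effect finite. We omit $\delta$ when it is $0$.
\end{dfn}

An uncurved $A_\infty$-category $\sE$ may be given the trivial filtration. Then $\sE^K$ has object set $\Hom(K,\sN\sE)$. We have $Z^\rfi(\sY^K)=(Z^\rfi\sY)^K$, and the $Z^\wf(\sY^K_\delta)$ are full subcategories of $(Z^\wf\sY)^K$ which exhaust it as $\delta$ decreases. Lemma \ref{basic}(a) gives
\begin{equation}\label{comm}
[\vA,\sY^K_\delta]\cong[\vA,\sY]^K_\delta .
\end{equation}
Therefore
\begin{equation}\label{rep}
\Hom\bigl(K,\sN Z^\star[\sA,\sY]\bigr)=\colim_{\delta\text{ admissible}}\Hom_{\bA_0}(\sA,\sY^K_\delta).
\end{equation}

Let $E$ be obtained from an edge $0\to1$ by attaching two triangles, along horns $\Lambda^2_0$ and $\Lambda^2_2$, which exhibit a left and a right inverse of the edge. An edge of an $\infty$-category extends to $E$ exactly when it is an equivalence. Let $K^n$ be $\Delta^n$ with a copy of $E$ glued along the edge $i\to j$ for all $0\le i\le j\le n$. Then $K^\bullet$ is a cosimplicial finite simplicial set.

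\begin{prop}\label{diag}
Let $\sE,\sE_i$ be uncurved $A_\infty$-categories.

\noindent{\bf(a)} For $K=E$ or $K^n$, the constant diagram functor $\sE\to\sE^K$ is a quasi-equivalence.

\noindent{\bf(b)} For linear functors $\sE_1\to\sE_0\leftarrow\sE_2$, the Kan complex $|\sE_1\times_{\sE_0}\sE_0^E\times_{\sE_0}\sE_2|$ is naturally the homotopy pullback of $|\sE_1|\to|\sE_0|\leftarrow|\sE_2|$.
\end{prop}

We prove this in \S\ref{s31}.

\begin{cor}\label{path}
{\bf(a)} For admissible $\delta$, the functor $\sY\to\sY^{K^n}_\delta$ lies in $W^\star$.

\noindent{\bf(b)} Two morphisms $\sA\to\sY$ of $\bA_0$ are $\star$-homotopic if and only if they are the two ends of a morphism $\sA\to\sY^E_\delta$ of $\bA_0$, for some admissible $\delta$.

\noindent{\bf(c)} $\uHom(\sB,\sX)$ preserves $W^\star$ in $\sB\in\bA_0$ and in $\sX\in\bA$.
\end{cor}

\begin{proof}
By \eqref{comm} and Proposition \ref{diag}(a), the functor in (a) induces a quasi-equivalence on each $Z^\star[\sZ,-]$. By Yoneda it is invertible up to homotopy in $\bA_0$. Part (b) is \eqref{rep} for $K=E$.

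For (c), twisting preserves homotopies by Lemma \ref{basic}(c), and $[\sB,-]$ does so by (b) and \eqref{comm}. For the first variable, Lemma \ref{basic}(a),(b) identify $\pi_0|Z^\star[\sZ,\uHom(\sB,\sX)]|$ with $\pi_0|\Fun^\star(\sB,\uHom(\sZ,\sX))|$, which is invariant under $W^\star$ in $\sB$.
\end{proof}

\subsection{Enveloping dg-categories}\label{s23}

\begin{dfn}
Let $U\vA$ be the graded category with the objects of $B\vA$, generated by symbols $[w]$ of degree $|w|+1$, linear in the nonempty word $w$. The relations are $[w]=1$ if $w$ is a single unit, and $[w]=0$ for all other degenerate $w$. We give it the filtration generated by that of $B\vA$, and take the separated completion. Put
\begin{equation}\label{dU}
c_x=[\hat b\es_x],\qquad d[w]=[\hat bw]+\textstyle\sum(-1)^{|w'|}[w'][w''],
\end{equation}
where the sum is over the terms $w'\ot w''$ of $\Delta w$ with both words nonempty.

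The derivation $d$ respects the relations. Indeed, for degenerate $w$ the terms in which a unit is absorbed by $b_2$, or split off as a single letter, cancel in pairs, and the others vanish. The identities $dc_x=0$ and $d^2u=uc_y-c_xu$ follow from $\hat b^2=0$. So $U\vA$ is a curved dg-category.
\end{dfn}

Equation \eqref{dU} says that $w\mapsto s[w]$ is the universal uncurved prefunctor to a curved dg-category:
\begin{equation}\label{univ}
\Hom_{\DG_0}(U\vA,\sY)=\{\text{objects of }Z^\star[\vA,\sY]\}.
\end{equation}
In particular $U:\bA_0\to\DG_0$ is left adjoint to the inclusion. Write $\eta:\sA\to U\sA$ for the unit.

For curved dg-categories, $\sA_1\hot\sA_2$ is the separated completion of the usual tensor product, with curvature $c\ot1+1\ot c$. There is a natural linear functor $\pi:U(\sA_1,\sA_2)\to\sA_1\hot\sA_2$. It sends $[sa\ot\es]\mapsto a\ot1$ and $[\es\ot sa]\mapsto1\ot a$, and kills the generators with two or more letters.

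The next two theorems are proved in \S\ref{s32} and \S\ref{s33}.

\begin{thm}\label{white}
Let $\phi:\sA\to\sB$ in $\bA$ be the identity on objects. Suppose that for all $x,y$ there are filtered maps $p:s\sB(x,y)\to s\sA(x,y)$ of degree $0$, and $h,h'$ of degree $-1$, with
\[
b_1p\equiv pb_1,\qquad\id-\phi_1p\equiv b_1h+hb_1,\qquad\id-p\phi_1\equiv b_1h'+h'b_1,
\]
and with $p(e)=e$ and $h(e)=h'(e)=0$ when $x=y$. Then $\phi\in W^\rfi$.
\end{thm}

\begin{thm}\label{rect}
For all $\sA\in\bA$ and $\sA_1,\sA_2\in\DG$, the functors $\eta:\sA\to U\sA$ and $\pi:U(\sA_1,\sA_2)\to\sA_1\hot\sA_2$ lie in $W^\rfi$.
\end{thm}

The category $\DG_0$ has colimits. One forms the colimit of the underlying graded categories, extends $d$ as a derivation, takes the filtration generated by the given ones, and completes.

Given a finite diagram $(\sA_i,\sB_i)$ in $\bA_0\times\bA_0$, put
\[
\Phi(\sY)=\lim\nolimits_i\,[(\sA_i,\sB_i),\sY],\qquad Q=\colim\nolimits_i\,U(\sA_i,\sB_i).
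\]
By \eqref{univ}, linear functors from $Q$ to a curved dg-category $\sY$ correspond to uncurved objects of $\Phi(\sY)$. Let $\xi\in\Phi(Q)$ be the universal one. Precomposition with $\xi$ is a linear functor $[Q,\sY]\to\Phi(\sY)$, natural in $\sY\in\bA_0$.

\begin{cor}\label{corep}
For every curved dg-category $\sY$, the map $\pi_0|Z^\star[Q,\sY]|\to\pi_0|Z^\star\Phi(\sY)|$ is bijective.
\end{cor}

\begin{proof}
It is surjective by the universal property of $Q$.

For injectivity, we first show that every $\phi:Q\to\sY$ in $\bA_0$ is homotopic to a linear functor. Let $\sigma:UQ\to Q$ be the counit, so that $\sigma\eta=\id$ and $\sigma\in W^\rfi$. Let $t:Q\to UQ$ be the linear functor classifying $\eta_*\xi$. Then $\sigma t$ classifies $\xi$, so $\sigma t=\id$, and $t$ is homotopic to $\eta$. Write $\phi=\tilde\phi\eta$ with $\tilde\phi$ linear. Then $\phi$ is homotopic to $\tilde\phi t$.

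Now let $f,g:Q\to\sY$ be linear, with $f_*\xi$ and $g_*\xi$ isomorphic in $H^0Z^\star\Phi(\sY)$. The isomorphism extends to an uncurved object of $\Phi(\sY)^E_\delta\cong\Phi(\sY^E_\delta)$ for some admissible $\delta$. This is classified by a linear functor $Q\to\sY^E_\delta$ with ends $f$ and $g$. So $f$ and $g$ are $\star$-homotopic by Corollary \ref{path}(b).
\end{proof}

\section{Proofs of results in \S\ref{s2}}

\subsection{Proof of Proposition \ref{diag}}\label{s31}

Suppose $L'$ is obtained from $L$ by attaching a simplex $\sigma$ along a horn $\Lambda^m_i$. Restriction $\sE^{L'}(u,u')\to\sE^L(u,u')$ is surjective, and its kernel consists of the cochains supported on $\sigma$ and its $i$th face. So the kernel is a shifted cone of a chain map. Up to sign, this map is the identity if $0<i<m$, multiplication by $u(\sigma_{01})$ if $i=0$, and multiplication by $u'(\sigma_{m-1,m})$ if $i=m$. Hence the kernel is acyclic if the horn is inner, or if $u,u'$ send all edges to equivalences.

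Both $E$ and $K^n$ are built from the vertex $0$ by finitely many horn attachments, and all their edges become equivalences in any $\infty$-category. So evaluation at $0$ is a surjective quasi-isomorphism on Hom complexes. It is a retraction of the constant diagram functor, which proves (a).

For (b), let $L\subset L'$ be an inner horn inclusion or $\{0\}\subset E$. Then $r:\sE^{L'}\to\sE^L$ is linear, surjective on objects, and surjective with acyclic kernel on Hom complexes. Consequently $\sN r$ is a trivial fibration. Indeed, lifting against $\partial\Delta^m\subset\Delta^m$ for $m\ge1$ means solving $b_1t=z$, for a cycle $z$ determined by the boundary, with $r(t)$ prescribed. Any lift of the prescribed value can be corrected by an element of the kernel.

Lemma \ref{basic}(a) gives $\Hom(L,\sN(\sE^K))=\Hom(K,\sN(\sE^L))$. It follows that $\sN(\sE^E)\to\sN\sE\times\sN\sE$ has the right lifting property for each such $L\subset L'$. So it is an isofibration, and $|\sE^E|\to|\sE|\times|\sE|$ is a Kan fibration. By (a), $|\sE^E|$ is a path space for $|\sE|$. Since $|\cdot|$ preserves the fibre product in (b), the result follows.\qed

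\subsection{Proof of Theorem \ref{white}}\label{s32}

\emph{Step 1: the equations.} We seek a prefunctor $\psi:\sB\to\sA$ which is the identity on objects and may have constant terms in $F^{\gg0}$, and a cochain $T=e\nu+H:\phi\psi\to\id_\sB$ of degree $-1$, such that
\[
\n_0(\psi)=0,\qquad\n_1(T)=0.
\]
By the unit axioms, $\n_1(e\nu)=\id_\sB-\phi\psi$ as maps $B\sB\to s\sB$.

Let $V=s\sA\oplus s\sB[-1]$, with $D(a,a')=(b_1a,\phi_1a-b_1a')$. We regard $u=(\psi,H)$ and $\rho(u)=(\n_0(\psi),-\n_1(T))$ as maps $B\sB\to V$ of degrees $0$ and $1$. For any such map $g$ put
\[
\partial g=Dg-(-1)^{|g|}g\,\hat b_1,
\]
where $\hat b_1$ is the part of $\hat b$ built from $b_1$.

Filtered maps modulo small ones form an additive category. In it $V(x,y)$ is the cone of a homotopy equivalence of complexes, and so is contractible. Choose a filtered $\kappa$ on each $V(x,y)$ with $D\kappa+\kappa D\equiv\id$. Then $\partial(\kappa g)+\kappa\partial g=(D\kappa+\kappa D)g$.

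Let $u_0=(p,-h)$, supported on one-letter words, and set
\[
u_{t+1}=u_t-\kappa\rho(u_t).
\]
Since $p(e)=e$, $h(e)=0$, and $\rho(u_t)$ kills degenerate words, every $u_t$ satisfies the unit conditions.

\smallskip
\noindent\emph{Step 2: convergence.} Fix a finite set $S$ of objects, and consider only words whose objects lie in $S$. All our formulae are closed on such words. Choose $\ep\gg0$ so that, over $S$, the curvatures of $\sA$ and $\sB$ and the constant terms of $\phi$ lie in $F^\ep$, and the finitely many small maps above raise filtrations by $\ep$. Write $g=O(m)$ if on words with $k$ letters $g$ raises filtrations by
\[
\max\bigl(0,\lceil(m-k)/2\rceil\bigr)\,\ep .
\]
This notion has the following properties.
\begin{itemize}
\item Orders add when one forms $b_j\circ(g_1\ot\cdots\ot g_j)\circ\Delta^{(j)}$, and likewise with $\phi_j$.
\item If $g=O(m)$ then $g\circ(\hat b-\hat b_1)=O(m+1)$. For $b_j$ with $j\ge2$ removes at least one letter, while $b_0$ adds one letter and gains $\ep$.
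\item If $g=O(m)$ then $(D\kappa+\kappa D)g=g+O(m+1)$.
\item A series whose terms have orders tending to infinity converges on each word.
\end{itemize}

Let $u=O(1)$ and $v=O(m)$ with $m\ge1$. Each term of $\rho(u+v)-\rho(u)-\partial v$ contains $v$ together with either another factor of order at least $1$, or $\hat b-\hat b_1$. Hence
\begin{equation}\label{taylor}
\rho(u+v)=\rho(u)+\partial v+O(m+1).
\end{equation}
The $A_\infty$-relations for the $\n_k$, and functoriality of postcomposition, give
\[
\n_1(\n_0(\psi))=0,\quad\n_1\n_1(T)=-\n_2(\n_0(\phi\psi),T),\quad\n_0(\phi\psi)=(\phi_*)_1\n_0(\psi).
\]
Also $\n_2(g,e\nu)=g$ for $|g|=1$. Taking leading terms, we see that $\rho(u)=O(m)$ implies $\partial\rho(u)=O(m+1)$. In that case \eqref{taylor} gives
\[
\rho(u-\kappa\rho(u))=\rho(u)-\partial\kappa\rho(u)+O(m+1)=\kappa\partial\rho(u)+O(m+1)=O(m+1).
\]

The hypotheses make $\rho(u_0)$ small on words with at most one letter, so $\rho(u_0)=O(2)$. By induction $\rho(u_t)=O(t+2)$. The sequence $u_t$ does not depend on $S$, so it converges on all words to some $u$ with $\rho(u)=0$. Thus $\psi$ is a functor, $\psi_1\equiv p$, and $T$ is a closed morphism in $\Fun^\rfi(\sB,\sB)$.

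\smallskip
\noindent\emph{Step 3: invertibility.} For $\chi=\phi\psi$ or $\id_\sB$, the map $\n_2(T,-)$ goes from filtered cochains $\id_\sB\to\chi$ to filtered cochains $\phi\psi\to\chi$. It sends $g=O(m)$ to $g+O(m+1)$, so a geometric series inverts it. Hence $T$ is invertible in $H^0\Fun^\rfi(\sB,\sB)$, and $\phi\psi$ is homotopic to $\id_\sB$.

Since $\psi_1\equiv p$, the functor $\psi$ satisfies the hypotheses of the theorem, with $(\phi_1,h',h)$ in place of $(p,h,h')$. So $\psi$ also has a right homotopy inverse. Therefore $\psi$, and with it $\phi$, lies in $W^\rfi$.\qed

\subsection{Proof of Theorem \ref{rect}}\label{s33}

Let $\vA$ have length $n=1$ or $2$, and put $C=B\vA$ and $Q=U\vA$. Fix an object $x$, and choose $\ep\gg0$ with the curvatures of the $x_i$ in $F^\ep$. Write $\doteq$ for equality modulo maps raising filtrations by $\ep$. We will contract $Q(x,-)$ by letting $Q$ act on a cone. This needs no splitting of the units.

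\smallskip
\noindent\emph{Step 1: modules.} By a \emph{module} we mean filtered graded modules $N(y)$ with filtered degree $1$ maps $D:N(y)\ot C(y,z)\to N(z)$ such that:
\begin{itemize}
\item[(i)] $D(m,w)=(-1)^{|m|+1}m$ if $w$ is a single unit, and $D(m,w)=0$ for all other degenerate $w$;
\item[(ii)] $D\hat D\doteq0$, where $\hat D(m\ot w)=\sum_{\Delta w}D(m,w')\ot w''+(-1)^{|m|}m\ot\hat bw$.
\end{itemize}
Put $dm=-D(m,\es)$, and $m[w]=(-1)^{|m|+1}D(m,w)$ for nonempty $w$. By (i) this is a filtered right action of the graded category $Q$. Substituting \eqref{dU} gives
\[
d(m[w])-(dm)[w]-(-1)^{|m|}m\,d[w]=(-1)^{|m|}D\hat D(m\ot w).
\]
By induction on the length of a product, and continuity, we get
\begin{equation}\label{leib}
d(mu)\doteq(dm)u+(-1)^{|m|}m\,du\qquad\text{for all }u\in Q.
\end{equation}

One example is $Q(x,-)$, with its own action and differential. Here $D\hat D$ vanishes on nonempty words, and $D\hat D(u\ot\es)=-c_xu$.

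Another is the completed tensor product $M(y)$ of the $s\sA_i(x_i,y_i)$. Putting the letters of $m$ at the front of the slots of $w$ identifies $M\ot C$, before completion, with the span of the words starting at $x$ which have no empty slot. Let $\hat D$ be $\hat b$ without the terms inserting a curvature at the very front of a slot. This has the form in (ii), and $\hat D\doteq\hat b$ gives $\hat D^2\doteq0$. The unit axioms give (i).

\smallskip
\noindent\emph{Step 2: a map $M\to Q(x,-)$.} Give $\Hom(C,Q)$ the convolution product $*$ and the derivation $\partial g=dg+(-1)^{|g|}g\hat b$. Let $\tau(w)=[w]$ and $\tau(\es)=0$. Then \eqref{dU} reads $\partial\tau=\tau*\tau-c\nu$.

If $n=1$, put $\Psi=\tau$. If $n=2$, write $\tau=\tau'+\tau''$, where $\tau'$ is supported on the words with empty first slot and $\tau''$ on the others, and put $\Psi=\tau'*\tau''$. Let $r(\es_a\ot w)=[b_0^a\ot w]$, and let $r$ vanish if the first slot is nonempty. Then
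\[
\partial\tau'=\tau'*\tau'-c\nu+r,\qquad\partial\tau''=\tau'*\tau''+\tau''*\tau-r,
\]
so that
\[
\partial\Psi=-\Psi*\tau+(r-c\nu)*\tau''+\tau'*r .
\]
On words starting at $x$, the last two terms involve only the curvatures of $x_1$ and $x_2$. So in both cases $\Psi$ has degree $n$, and on such words
\begin{equation}\label{psi}
\partial\Psi+(-1)^n\Psi*\tau\doteq0 .
\end{equation}
Also $\Psi$ vanishes on words with an empty slot, and $\Psi(m\ot w)=0$ for degenerate $w$.

\smallskip
\noindent\emph{Step 3: the cone.} Raise the degrees in $M$ by $n-1$, and multiply its $D$ by $(-1)^{n-1}$. On $N=M\oplus Q(x,-)$ put
\[
D((m,u),w)=\bigl(D(m,w),\,\Psi(m\ot w)+D(u,w)\bigr).
\]
The off-diagonal part of $D\hat D$ is $\doteq-(\partial\Psi+(-1)^n\Psi*\tau)$. So $N$ is a module by \eqref{psi}. Its differential is $d(m,u)=(dm,i(m)+du)$, where $i(m)=-\Psi(m\ot\es)$.

For a suitable sign, $m_0=\pm e^{\ot n}$ has degree $-1$ and $dm_0=(0,1_x)$. Write $m_0u=(p(u),h(u))$. Then \eqref{leib} gives
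\begin{equation}\label{contr}
dp+pd\doteq0,\qquad\id-ip\doteq dh+hd,\qquad p(1)=m_0,\qquad h(1)=0 .
\end{equation}

If $n=1$ then $m_0=-e$, $i(v)=-[v]$, $p([v])=-v$, and $d=-b_1$ on $M$. So $-p$ is a unit-preserving retraction of $\eta_1$. By \eqref{contr}, Theorem \ref{white} applies to $\eta$, with $h'=0$.

Now let $n=2$, with $\sA_1,\sA_2$ curved dg-categories. Generators with two or more letters act on $M$ by zero, and single letters act by right multiplication in one factor. So the action on $M$, and hence $p$, factors through $\pi$.

Put $j(a\ot a')=[sa\ot\es][\es\ot sa']$. Then $\pi j=\id$ and $j(1)=1$. On each Hom space $dj\equiv jd$, because the error involves the curvatures of only finitely many objects. As $p(\id-j\pi)=0$, equation \eqref{contr} gives
\[
\id-j\pi=(\id-ip)(\id-j\pi)\equiv dh'+h'd,\qquad h'=h(\id-j\pi).
\]
Since $h'(1)=0$, Theorem \ref{white} applies to $\pi$.\qed

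\section{Proofs of results in \S1}\label{s4}

\subsection{Proof of Theorem \ref{main1}}

\emph{Step 1: reduction to $\bA_0$.} The inclusions $\bA_0\to\bA$, $\DG_0\to\DG$ and $\DG_0\to\bA_0$ have adjoints whose units and counits lie in $W^\rfi$, by Lemma \ref{basic}(c) and Theorem \ref{rect}. By two out of three these adjoints preserve $W^\star$. So the inclusions induce equivalences of localizations, and it is enough to treat $\mathcal C=\bA_0$. Write $\sD=\sD^\star$.

\smallskip
\noindent\emph{Step 2: pulling back simplices of $\sD$.} Recall from \cite[Defs.~8.3, 8.4 and 8.7]{J} that an $N$-simplex consists of filtered $A_\infty$-categories $\sA^0,\ldots,\sA^N$, maps on objects, and maps $\m^I$ for $I=\{i_0<\cdots<i_M\}$ with $M\ge1$. These satisfy unit, filtration and invertibility conditions, and one equation \cite[(8.5)]{J} for each $I$. The equation involves operators $\dd^I_{n,k}$ with $n$ inputs and $k$ outputs. They obey the recursion \cite[(7.13)]{J}, which holds in the filtered case too (see \cite[\S10.3]{J}).

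We conjugate all these maps by shifts, $\tilde g=s^{\ot k}g(s^{\ot n})^{-1}$. This respects composition. If $g$ has $n'$ inputs and $g'$ has $k''$ outputs, then
\[
\widetilde{g\ot g'}=(-1)^{n'|\tilde g'|+k''|g|}\,\tilde g\ot\tilde g'.
\]
In \cite[(7.13)]{J} we have $|\tilde g'|=1-l$ and $|g|=l-M+k'-n'$. So this sign cancels the sign there, except for the factor $(-1)^{\sum_a(j_a-a)}$, which does not involve the numbers of inputs or outputs.

Dropping tildes, $\m^I$ is now a map $B\sA^{i_0}\to s\sA^{i_M}$, and its equation is
\begin{equation}\label{simp}
\m^I\circ\hat b+(-1)^M\,b\circ\dd^I=0 .
\end{equation}
Let $\dd^I_k$ be the part of $\dd^I$ with $k$ outputs. Then $\dd^I_0$ is $\nu$ if $M=1$ and $0$ otherwise, $\dd^I_1=\m^I$, and for $k\ge2$
\begin{equation}\label{rec}
\dd^I_k=\textstyle\sum_J\pm\bigl((\dd^{I_l}_{k-1}\circ\dd^{I_{l-1}}\circ\cdots\circ\dd^{I_1})\ot\m^J\bigr)\circ\Delta .
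\end{equation}
Here $J$ runs over the subsets of $I$ containing $i_0$ and $i_M$, the sets $I_1,\ldots,I_l$ are the intervals into which $J$ cuts $I$, and the sign depends only on $I$ and $J$.

Let $\phi:\sA'\to\sA^0$ lie in $\bA_0$. Replace $\sA^0$ by $\sA'$, precompose the maps on objects out of $\sA^0$ with $\phi$, and replace $\m^I$ by $\m^I\circ\hat\phi$ whenever $0\in I$. If $0\in I$, then in \eqref{rec} the index $0$ lies in $I_1$ and $J$, and in no other $I_a$. Since $\hat\phi$ commutes with $\Delta$ and $\nu$, induction on $|I|$ and $k$ shows that $\dd^I$ is replaced by $\dd^I\circ\hat\phi$. Since $\hat\phi$ commutes with $\hat b$, equation \eqref{simp} still holds. The unit and filtration conditions are preserved. So is invertibility, because precomposition is a unital functor between the categories $\Fun^\star$. We therefore get a new simplex.

By \cite[(7.20)]{J}, this construction commutes with the simplicial operators of the undercategory. It thus defines maps of left fibrations over $\sD$,
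\[
\phi^*:\sD_{\sA/}\longrightarrow\sD_{\sA'/},
\]
which are strictly functorial in $\phi:\sA'\to\sA$. They are compatible with the maps $\sN(\bA_0)_{\sA/}\to\sD_{\sA/}$ induced by $\iota$. The isomorphism in Theorem \ref{joyce}(b) just reads off the $\m^I$ with $0\in I$, by \cite[(11.1)--(11.2)]{J}. So on the fibre over $\sB$, the map $\phi^*$ is precomposition on $|\Fun^\star(-,\sB)|$.

\smallskip
\noindent\emph{Step 3: mapping spaces as presheaves.} Straightening gives functors $P_\sA$ from $\sD$ to spaces, functorial in $\sA\in\bA_0^{\rm op}$, and natural maps $\Hom_{\bA_0}(\sA,-)\to P_\sA\circ\iota$. Left Kan extension along $\iota$ turns these into natural maps $\Map_\sD(\sA,-)\to P_\sA$. Each takes the identity to the initial object of $\sD_{\sA/}$, and so is an equivalence.

Evaluate at $\sB$, and write $h_\sB=\Hom_{\bA_0}(-,\sB)$. We obtain an equivalence of presheaves on $\bA_0$,
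\begin{equation}\label{map}
\Map_\sD(-,\sB)\simeq X_\sB:=|Z^\star[-,\sB^\tw]|,
\end{equation}
under which the map from $h_\sB$ induced by $\iota$ is the inclusion into the vertices.

\smallskip
\noindent\emph{Step 4: localization.} Call a presheaf \emph{local} if it inverts $W^\star$. The reflection of $h_\sB$ into local presheaves is the mapping space to $\sB$ in $\bA_0[(W^\star)^{-1}]^\infty$. By \eqref{map}, $X_\sB$ is local. Since $\iota$ is surjective on objects, it remains to show that $h_\sB\to X_\sB$ is a local equivalence, that is, becomes invertible after reflection.

For an $\infty$-category $Y$, the simplicial set $\Hom(K^\bullet,Y)$ maps to the maximal Kan complex of $Y$ by a trivial fibration. Indeed, lifting against $\partial\Delta^n\subset\Delta^n$ asks for an extension of one equivalence to $E$ if $n\le1$, and for nothing if $n\ge2$. With \eqref{rep} this gives
\[
X_\sB\simeq\colim_{([n],\delta)}h_{\sB_{n,\delta}},\qquad\sB_{n,\delta}=(\sB^\tw)^{K^n}_\delta .
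\]
The colimit is over the product of $\Delta^{\rm op}$ with the directed set of admissible $\delta$, which is weakly contractible. The constant diagram functors $\sB\to\sB^\tw\to\sB_{n,\delta}$ are compatible, and lie in $W^\star$ by Lemma \ref{basic}(c) and Corollary \ref{path}(a). So $h_\sB\to X_\sB$ is a colimit of local equivalences, and is therefore one itself.\qed

\medskip
The map $h_\sB\to X_\sB$ is natural in $\sB$. Since it is a reflection, \eqref{map} may be taken to be natural in both variables in $\bA_0$. We use this below.

\subsection{Proof of Theorem \ref{main2}}

Let $\sA\in\bA_0$, and let $\sB,\sX$ be curved dg-categories. Equation \eqref{fun}, Corollary \ref{corep} for a single pair, and Lemma \ref{basic}(a),(b) give bijections natural in $\sA$:
\begin{align*}
\pi_0\Map_{\sD^\star}(U(\sA,\sB),\sX)&\cong\pi_0|Z^\star[(\sA,\sB),\sX^\tw]|\cong\pi_0|Z^\star[\sA,\uHom(\sB,\sX)]|\\
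&\cong\pi_0\Map_{\sD^\star}(\sA,\uHom(\sB,\sX)).
\end{align*}
Every object of $\sD^\star$ is equivalent to such an $\sX$. So by Yoneda, $U(-,\sB)$ preserves $W^\star$. By Theorem \ref{rect} so does $-\hot\sB$ on $\DG_0$, and the two induce the same functor on $\sD^\star$.

If the tensor product of a symmetric monoidal category preserves a class of morphisms in each variable, then the localization inherits a symmetric monoidal structure \cite[Prop.~4.1.7.4]{HA}. By Theorem \ref{main1} we get one on $\sD^\star$.

Next, Lemma \ref{basic} and \eqref{univ} give an adjunction of ordinary categories
\begin{align*}
\Hom_\DG(U(\sA,\sB),\sX)&=\Hom_{\DG_0}(U(\sA,\sB),\sX^\tw)\\
&=\Hom_{\bA_0}(\sA,\uHom(\sB,\sX)).
\end{align*}
Both adjoints preserve $W^\star$, the right one by Corollary \ref{path}(c). So the unit, counit and triangle identities descend to the localizations, and $-\hot\sB$ is left adjoint to $\uHom(\sB,-)$ on $\sD^\star$. By Corollary \ref{path}(c) and Theorem \ref{rect}, the same formula gives the inner Hom for arbitrary $\sB,\sX\in\bA$. Its uncurved objects are described by \eqref{fun}.\qed

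\subsection{Proof of Theorem \ref{main3}}

Write $\sD=\sD^\rfi$ and $Z=Z^\rfi$. For (a) it is enough to construct small products, pullbacks, small coproducts and pushouts \cite[Prop.~4.4.2.6]{HTT}. Recall that $\Map_\sD(\sZ,\sY)\simeq|Z[\sZ,\sY]|$ naturally for saturated $\sY$, by \eqref{map} and Lemma \ref{basic}(b).

\smallskip
\noindent\emph{Products.} Let $\sY_i=\sX_i^\tw$. Define $\prod\sY_i$ to have as objects the families whose curvatures lie in a common $F^\ep$ with $\ep\gg0$. Its Hom spaces are $\bigcup_\gamma\prod_iF^\gamma\sY_i(y_i,y_i')$, filtered by $\gamma$. It is saturated, by adding twists in each factor.

Given $\phi_i:\sZ\to\sY_i$ in $\bA_0$, the curvature of $\phi_i(z)$ is the image of that of $z$, so it has a bound independent of $i$. Hence $Z[\sZ,\prod\sY_i]=\prod Z[\sZ,\sY_i]$, and $\prod\sY_i$ is a product in $\sD$.

\smallskip
\noindent\emph{Pullbacks.} A cospan in $\sD$ is a cospan in $\bA$. Apply $(-)^\tw$, then $U$, then $(-)^\tw$ again. We may then suppose it is $\sY_1\to\sY_0\leftarrow\sY_2$, obtained by twisting a cospan of linear functors. The category $\mathscr P=\sY_1\times_{\sY_0}\sY_0^E\times_{\sY_0}\sY_2$ is saturated, again by adding twists in each component. By \eqref{comm} and Proposition \ref{diag}(b), $|Z[\sZ,\mathscr P]|$ is naturally the homotopy pullback of the $|Z[\sZ,\sY_i]|$. So $\mathscr P$ is a pullback, and $\sD$ is complete.

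\smallskip
\noindent\emph{Coproducts.} These are disjoint unions, since $\Fun^\rfi(\coprod\sA_i,\sX)=\prod\Fun^\rfi(\sA_i,\sX)$.

\smallskip
\noindent\emph{Pushouts.} By twisting we may take the span $\sB_1\leftarrow\sA\to\sB_2$ to lie in $\bA_0$. Put
\[
\Phi(\sY)=[\sB_1,\sY]\times_{[\sA,\sY]}[\sA,\sY]^E\times_{[\sA,\sY]}[\sB_2,\sY].
\]
This has the form considered in Corollary \ref{corep}. The finite diagram consists of the pairs $(R_0[0],\sB_i)$, and the pairs $(R_0[n],\sA)$ for the simplices $\Delta^n\to E$ with $n\le2$. Let $Q$ be the corresponding curved dg-category. By Proposition \ref{diag}(b), $|Z\Phi(\sX^\tw)|$ is naturally
\[
G(\sX)=\Map_\sD(\sB_1,\sX)\times_{\Map_\sD(\sA,\sX)}\Map_\sD(\sB_2,\sX).
\]
So precomposition with $\xi$ gives a natural map $\Map_\sD(Q,-)\to G$ on $\bA_0$, and hence on $\sD$. By Corollary \ref{corep} it is bijective on $\pi_0$ at every object.

Both functors preserve limits. Evaluate at the cotensor of $\sX$ by a space $S$, which exists because $\sD$ is complete. We find that $\Map_\sD(Q,\sX)\to G(\sX)$ is bijective on homotopy classes of maps from every $S$. It is therefore an equivalence, and $Q$ is a pushout. This proves (a).

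\smallskip
For (b), a presentable $\infty$-category has a set of objects $\sZ$ such that the functors $\Map(\sZ,-)$ jointly detect equivalences. So it is enough, given an infinite cardinal $\lambda$, to find a non-equivalence which is inverted by $\Map_\sD(\sZ,-)$ whenever the Hom spaces of $\sZ$ have cardinality at most $\lambda$.

There are reduced abelian $p$-groups of arbitrary length \cite[\S81]{Fuc}. Choose one, $N$, with $p^{\lambda^+}N\ne0$. Let $P$ be the direct sum of all the subgroups of $N$ of cardinality at most $\lambda$, and let $M$ be the three-term exact complex
\[
\ker(P\to N)\longrightarrow P\longrightarrow N .
\]
The summands of $P$ are reduced of cardinality at most $\lambda$, so $p^{\lambda^+}P=0$. Hence $N$ is not a summand of $P$, and $M$ is not contractible. On the other hand, $\Hom(V,M)$ is exact for every group $V$ with $|V|\le\lambda$, since any map $V\to N$ lifts to $P$. As $M$ is bounded, $\Hom(V,M)$ is also acyclic for every complex $V$ of such groups.

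Let $\sX=\Z\oplus M$ be the square-zero extension, regarded as a dg-category with one object, and let $\phi:\sX\to\Z$ be the projection. Homotopy equivalences induce chain homotopy equivalences on Hom complexes \cite[Th.~4.45(a)]{J}. So $\phi\notin W^\rfi$.

For $\sZ$ as above, $\Fun^\rfi(\sZ,\sX)\to\Fun^\rfi(\sZ,\Z)$ is surjective on objects and on Hom complexes. The kernel on each Hom complex consists of the cochains with values in $M$. It is completely filtered by the number of letters, and the quotients are products of complexes $\Hom(V,M)$ with $|V|\le\lambda$. So the kernel is acyclic, and $\Map_\sD(\sZ,\phi)$ is an equivalence. This proves (b).\qed

\end{document}
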